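\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\mathbf k}
\newcommand{\Ql}{\bar{\mathbf Q}_l}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\stm}[2]{\par\medskip\noindent\textbf{#1.}\ {\itshape #2}\par\medskip}
\newcommand{\cl}[2]{\par\smallskip(#1)\ {\itshape #2}\par\smallskip\noindent\ignorespaces}

\title{A short proof of the restriction theorem for character sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

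\begin{document}
\maketitle

\section*{Introduction}

Let $G$ be an affine algebraic group over an algebraically closed field $\kk$
of any characteristic, with $G^0$ reductive, and let $D$ be a connected
component of $G$. Let $P$ be a parabolic subgroup of $G^0$ normalized by some
element of $D$, let $L$ be a Levi subgroup of $P$, and put
$D'=N_DP\cap N_DL$. Lusztig \cite[31.14]{VI} proved that the restriction
$\res_D^{D'}A$ of a character sheaf $A$ on $D$ is a direct sum of character
sheaves on $D'$. We give a short proof of this theorem in the same generality.

The idea is as follows. On an explicit open subset $\Omega$ of $D'$, the
complex $\res_D^{D'}A$ is a shift of the ordinary restriction $A|_\Omega$. It
is perverse and semisimple there, because $\Omega$ is transversal to the
conjugacy classes. Now every coset of the connected centre of $L$ in $D'$
meets $\Omega$, and the support of a character sheaf on $D'$ is a union of such
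cosets. So no character sheaf is supported outside $\Omega$, and perversity
and semisimplicity extend from $\Omega$ to $D'$.

This requires knowing that the simple constituents of $\res_D^{D'}A$ are
character sheaves, which Section 1 obtains by keeping track of group actions.
Section 2 contains the argument above. Section 3 deduces the other theorem of
\cite{VI}, that character sheaves are admissible. The one deep tool in
Sections 1 and 2 is the decomposition theorem, applied once, in 1.4(b). From
\cite{VI} we take only definitions.

The proof in \cite{VI} extends those of \cite{L} and \cite{MS} for connected
groups. It computes the restriction of complexes of Bott--Samelson type and
splits the result by weights. It then bounds the perverse degrees on one side,
by an induction that also proves admissibility, and obtains the other side from
the hard Lefschetz theorem and traces on a Hecke algebra. Ginzburg \cite{G2}
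treated connected groups in characteristic zero with $\cD$-modules; for Lie
algebras see \cite{Mi}, \cite{Gu}. The shortest earlier proof known to us is
that of Bezrukavnikov and Yom Din \cite{BY}, for connected $G$. They derive
perversity from dimension estimates for conjugacy classes together with
Braden's hyperbolic localization theorem \cite{Br}, and semisimplicity from
Braden's theorem and weights. That the constituents are character sheaves is
taken as known there. Their exactness theorem holds for all equivariant
perverse sheaves, which our method does not reach. For character sheaves,
Section 2 replaces the dimension estimates, Braden's theorem and the weight
argument by the computation of one differential.

We write $\cD(X)$ for the bounded derived category of constructible
$\Ql$-sheaves on $X$, and we omit Tate twists. A \emph{constituent} of
$K\in\cD(X)$ is a simple subquotient of some ${}^pH^i(K)$. Sheaves on locally
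closed subvarieties are extended by zero when necessary. The centre of a group
$H$ is $\cZ_H$ and its unipotent radical is $U_H$. The letter $n$ denotes a
positive integer invertible in $\kk$.

\section*{Contents}

1. Constituents of the restriction.

2. Perversity and semisimplicity.

3. Cuspidality and admissibility.

\section*{1. Constituents of the restriction}

\no{1.1}
We begin with the general facts that will be used. In (a) and (b),
$f:X\to Y$ is a smooth morphism of relative dimension $d$, so that $f^*[d]$ is
exact for the perverse $t$-structures.
\cl{a}{If the fibres of $f$ are non-empty and connected, then $f^*[d]$ is
fully faithful on perverse sheaves and its essential image is closed under
subquotients.}
See \cite[4.2.5, 4.2.6]{BBD}. For smooth $Y$ this applies in particular to
local systems.
\cl{b}{If $A$ is a simple perverse sheaf on $Y$, then $f^*A[d]$ is semisimple,
and the support of each of its simple summands maps dominantly to $\supp A$.}
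Indeed, $f^*[d]$ commutes with intermediate extension. So we may replace $Y$
by a smooth dense open subset of $\supp A$ on which $A$ is a shifted
irreducible local system. Each component $X_1$ of $X$ is then smooth and
dominates $Y$, so the image of $\pi_1(X_1)$ in $\pi_1(Y)$ has finite index. An
irreducible representation in characteristic zero is semisimple on a subgroup
of finite index, and (b) follows.
\cl{c}{The direct image, under a proper morphism, of the intersection complex
of a local system with finite monodromy is a direct sum of shifts of simple
perverse sheaves.}
This is the decomposition theorem \cite[5.3.8, 5.4.5, \S6]{BBD}.

Let a connected group $H$ act on $X$. We call $K\in\cD(X)$
\emph{$H$-invariant} if its inverse images under the action and the projection
$H\times X\to X$ are isomorphic. For perverse sheaves this is the usual
equivariance. Invariance is preserved by $f^*$ and $f_!$ for any equivariant
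morphism $f$, and it passes to ordinary and perverse cohomology sheaves. It
also passes to a constituent $M$: by (a), the inverse image of $M$ under the
action is the inverse image of some $M'$ under the projection, and restricting
to $\{1\}\times X$ gives $M'\cong M$. Finally, if $f$ is equivariant and as in
(a), a perverse sheaf is invariant as soon as its inverse image under $f$ is.

\no{1.2}
We recall the definition of character sheaves. For a torus $T$, let $\fs(T)$
consist of the local systems of rank one that become constant under the
covering $t\mapsto t^n$ for some $n$. Equivalently, they are invariant under
the action $z:t\mapsto z^nt$ of $T$ for some $n$. They have finite order.

Let $\cB$ be the variety of Borel subgroups of $G^0$. Let $X=\cB\times D$,
with $G^0$ acting by conjugation on both factors, and let $p:X\to D$ be the
projection. Choose $B\in\cB$ and a maximal torus $T$ of $B$. For $\nu\in N_DT$
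let $X_\nu$ be the set of $(B_1,g)\in X$ such that $(B_1,gB_1g^{-1})$ is
$G^0$-conjugate to $(B,\nu B\nu^{-1})$. By the Bruhat decomposition, the
$X_\nu$ with $\nu\in N_DT/T$ form a finite partition of $X$ into smooth
connected locally closed subvarieties. The map
\[
f_\nu:G^0\times B\to X_\nu,\qquad (h,b)\mapsto(hBh^{-1},h\nu bh^{-1}),
\]
is a principal bundle under the connected group $B\cap\nu B\nu^{-1}$. Call a
local system $\cF$ on $X_\nu$ \emph{standard} if
\[
f_\nu^*\cF\cong\Ql\boxtimes\cL_B\quad\text{for some }\cL\in\fs(T),
\]
where $\cL_B$ is the inverse image of $\cL$ under $B\to B/U_B=T$. A
\emph{character sheaf} on $D$ is a constituent of $p_!\cF$ for some $\nu$ and
some standard $\cF$ on $X_\nu$.

This is the definition of \cite[28.14]{VI}, in the form 28.13(i). In fact the
local system $\tilde\cL$ of \cite[28.5--28.7]{VI}, defined when
$\Ad(\nu^{-1})^*\cL\cong\cL$ for $\nu=\dot wd$, is standard by construction.
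Conversely, let $\cF$ be standard. The identity
$f_\nu(t,t)=f_\nu(1,\nu^{-1}t\nu)$, $t\in T$, gives
$\cL\cong\Ad(\nu^{-1})^*\cL$, and then $\cF\cong\tilde\cL$ by 1.1(a).

The following property is the one on which Section 2 depends (compare
\cite[28.15]{VI}).
\cl{a}{A character sheaf on $D$ is invariant under the action
$(x,z):g\mapsto xgz^nx^{-1}$ of $G^0\times\cZ_{G^0}^0$, for some $n$.}
Indeed, let $(x,z)$ act on $G^0\times B$ by $(h,b)\mapsto(xh,bz^n)$ and on $X$
by $(B_1,g)\mapsto(xB_1x^{-1},xgz^nx^{-1})$. Then $f_\nu$ and $p$ are
equivariant, and $\Ql\boxtimes\cL_B$ is invariant for suitable $n$. So (a)
follows from 1.1.

\no{1.3}
We use a variant of the description of character sheaves by monodromic
complexes found in \cite{MS}, \cite{MV}, \cite{G1}. For $K\in\cD(X)$ let
$K_B\in\cD(D)$ be the restriction of $K$ to $\{B\}\times D$. We call $K$
\emph{monodromic} if

(i) $K$ is $G^0$-invariant;

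(ii) $K_B$ is invariant under the action $u:g\mapsto gu^{-1}$ of $U_B$ and,
for some $n$, under the action $t:g\mapsto gt^n$ of $T$.

\noindent
Since all pairs $(B,T)$ are conjugate, this notion does not depend on the pair.
\cl{a}{A standard local system $\cF$ on $X_\nu$ is monodromic.}
Condition (i) was seen in the proof of 1.2(a). The sheaf $\cF_B$ is zero
outside $B\nu B$. For a suitable subgroup $U'$ of $U_B$, the map
$(u,b)\mapsto u\nu b$ is an isomorphism $U'\times B\to B\nu B$. As
$(B,u\nu b)=f_\nu(u,bu)$, it identifies $\cF_B$ with $\Ql\boxtimes\cL_B$. This
gives (ii).
\cl{b}{Every constituent $M$ of a monodromic complex $K$ is monodromic.}
By 1.1, $M$ satisfies (i). Consider the principal $B$-bundle
\[
e:G^0\times D\to X,\qquad(h,g)\mapsto(hBh^{-1},hgh^{-1}).
\]
By (i) we have $e^*K\cong\Ql\boxtimes K_B$ and $e^*M\cong\Ql\boxtimes M_B$. So
$e^*K$ is invariant under the two actions in (ii) on the second factor. The
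same then holds for its constituent $e^*M[\dim B]$, and hence for $M_B$.

\stm{Lemma 1.4}{{\rm(a)} If $K$ is monodromic, every constituent of $p_!K$ is
a character sheaf.

{\rm(b)} Every character sheaf on $D$ is a direct summand of $p_!K$ for some
monodromic $K$.}

Let $K$ be monodromic and let $\cF=\mathcal H^i(K)|_{X_\nu}$. By 1.3(i),
$f_\nu^*\cF\cong\Ql\boxtimes\cG$, where $\cG$ is the inverse image of
$\mathcal H^i(K_B)$ under $b\mapsto\nu b$. By 1.3(ii), $\cG$ is the inverse
image of $\cG|_T$ under $B\to T$, and $\cG|_T$ becomes constant under
$t\mapsto t^n$. This \'etale covering is Galois with finite abelian group, so
$\cG|_T$ is a direct sum of members of $\fs(T)$. Thus $\cF$ is a local system,
and by 1.1(a) it is a direct sum of standard ones. Since $K$ is an iterated
extension of shifts of the sheaves $\mathcal H^i(K)|_{X_\nu}$, we obtain (a).

Now let $A$ be a constituent of $p_!\cF$ with $\cF$ standard. Then $A$ is a
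constituent of $p_!M$ for some constituent $M$ of $\cF\in\cD(X)$. By
1.3(a),(b), $M$ is monodromic. By the previous paragraph, its cohomology
sheaves are sums of standard local systems on each $X_\nu$. Being simple, $M$
is therefore the intersection complex of a standard local system, and such a
local system has finite order by 1.1(a). As $p$ is proper, 1.1(c) shows that
$A$ is a direct summand of a shift of $p_!M$. This gives (b). \qed

\no{1.5}
Let $P,L,D'$ be as in the introduction. Put $U=U_P$, $\alpha=\dim U$ and
$G'=N_GP\cap N_GL$. Then $G'^0=L$, the set $D'$ is a connected component of
$G'$, and $N_GP=G'\ltimes U$ \cite[1.26]{I}. We write $\pi$ for the projection
$N_GP\to G'$ and for its restriction $N_DP\to D'$. The restriction functor is
\[
\res=\res_D^{D'}:\cD(D)\to\cD(D'),\qquad \res K=\pi_!(K|_{N_DP}).
\]
As in \cite[\S3]{L} and \cite[\S29]{VI}, we study it by cutting $\cB$ into
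$P$-orbits. We shall not need to know the individual pieces explicitly, nor
whether they split off.

\stm{Proposition 1.6}{If $A$ is a character sheaf on $D$, every constituent of
$\res A$ is a character sheaf on $D'$.}

By 1.4(b) we may replace $A$ by $p_!K$ with $K$ monodromic. Let $\cB'$,
$X'=\cB'\times D'$ and $p':X'\to D'$ be the analogues of $\cB,X,p$ for
$(G',D')$. For a $P$-orbit $O$ on $\cB$ define
\[
r:O\times N_DP\to X',\qquad(B_1,g)\mapsto(\pi(B_1\cap P),\pi(g)),
\]
and put $K^O=r_!(K|_{O\times N_DP})$. By base change, $\res(p_!K)$ is the
direct image with compact support of $K|_{\cB\times N_DP}$ under
$(B_1,g)\mapsto\pi(g)$. It is thus an iterated extension of the finitely many
complexes $p'_!K^O$. By 1.4(a) for $G'$, it is enough to show that $K^O$ is
monodromic.

Since $r$ is $L$-equivariant, $K^O$ is $L$-invariant. To check 1.3(ii), choose
$B\in O$ containing a maximal torus $T$ of $L$, and put
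$\beta=B\cap L=\pi(B\cap P)$. The fibre of $O\to\cB'$ over $\beta$ is the orbit
of $B$ under $U\beta$, which is its orbit under $U$. Let $B^-$ be opposite to
$B$ with respect to $T$. Then $v\mapsto vBv^{-1}$ identifies the affine space
$V=U\cap B^-$ with this fibre. Hence
\[
V\times N_DP\to r^{-1}(\{\beta\}\times D'),\qquad
(v,g)\mapsto(vBv^{-1},vgv^{-1}),
\]
is an isomorphism. It turns $r$ into $(v,g)\mapsto\pi(g)$ and, by
$G^0$-invariance, it turns $K$ into $\Ql\boxtimes K_B|_{N_DP}$. Therefore
\[
(K^O)_\beta\cong\res(K_B)[-2\dim V].
\]
Right translations by elements of $L$ preserve $N_DP$ and commute with $\pi$.
Since $T\subset L$ and $U_\beta\subset U_B\cap L$, the complex $\res(K_B)$
inherits from $K_B$ the required invariance under $T$ and $U_\beta$. \qed

\section*{2. Perversity and semisimplicity}

\no{2.1}
We keep the notation of 1.5. Let $\fg,\fl,\fu$ be the Lie algebras of $G,L,U$.
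Put
\[
\Omega=\{g\in D';\ 1-\Ad(g)\text{ is invertible on }\fg/\fl\},
\]
and let $j:\Omega\to D'$ be the open embedding. It is well known that
restriction is easy to describe over $\Omega$. The geometry behind Lemma 2.2
appears in the proof of \cite[30.2]{VI}, and a Lie algebra version of the lemma
is in \cite[3.1]{Gu}. Our observation is that, for character sheaves, this
description already determines the restriction on all of $D'$.

Choose a cocharacter $\lambda:\kk^*\to\cZ_L^0$ whose weights on $\fu$ are
positive. Its transforms under the finite group $G'/L$ have the same property,
because $G'$ normalizes $U$. Replacing $\lambda$ by their product, we may assume
that $\lambda(\kk^*)$ is central in $G'$.
\cl{a}{For $g\in D'$ we have $g\lambda(t)\in\Omega$ for all but finitely many
$t\in\kk^*$.}
Indeed, the weights of $\lambda$ on $\fg/\fl$ are its weights on $\fu$ and their
negatives, and $\Ad(g)$ preserves each weight space. So the eigenvalues of
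$\Ad(g\lambda(t))$ on $\fg/\fl$ have the form $c_it^{m_i}$ with $m_i\ne0$.
\cl{b}{If $A'$ is a character sheaf on $D'$, then $j^*A'\ne0$.}
By 1.2(a) for $G'$, the non-empty set of points at which $A'$ has non-zero
stalk is stable under right translation by $\cZ_L^0$. By (a) it meets $\Omega$.

\stm{Lemma 2.2}{Let $A$ be a $G^0$-invariant simple perverse sheaf on $D$.
Then $j^*\res A\cong A|_\Omega[-2\alpha]$, and this is a semisimple perverse
sheaf on $\Omega$.}

Define $c:G^0\times\Omega\to D$ by $c(x,g)=xgx^{-1}$. If tangent spaces are
identified by right translation, the differential of $c$ at $(1,g)$ is
\[
\fg\oplus\fl\to\fg,\qquad(\xi,\eta)\mapsto(1-\Ad(g))\xi+\eta.
\]
By the definition of $\Omega$, this map is surjective and takes $\fu\oplus\fl$
bijectively onto the Lie algebra of $P$. By equivariance, $c$ is smooth of
relative dimension $\dim L$, and its restriction
$c_U:U\times\Omega\to\pi^{-1}(\Omega)$ is \'etale.

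Let $g\in\Omega$. The centralizer $Z_U(g)$ is finite, since $c_U$ is \'etale. It
is normalized, hence centralized, by the connected group $\lambda(\kk^*)$. As
$\lambda$ contracts $U$ to $1$, we get $Z_U(g)=\{1\}$. So the $U$-conjugacy
class of $g$ has dimension $\alpha$. It is closed in $gU$, being an orbit of a
unipotent group on an affine variety \cite[4.10]{Bo}, and so it equals $gU$.
Thus $c_U$ is bijective and \'etale, hence an isomorphism.

By invariance, $c^*A\cong\Ql\boxtimes A|_\Omega$. Moreover $\pi\circ c_U$ is the
projection $U\times\Omega\to\Omega$, and $U$ is an affine space of dimension
$\alpha$. This gives $j^*\res A\cong A|_\Omega[-2\alpha]$. Since
$\dim G=\dim L+2\alpha$, we also have
\[
c^*A[\dim L]\cong\Ql[\dim G]\boxtimes A|_\Omega[-2\alpha].\tag{a}
\]
The left side is a semisimple perverse sheaf by 1.1(b). By 1.1(a) for the
projection $G^0\times\Omega\to\Omega$, so is $A|_\Omega[-2\alpha]$. \qed

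\stm{Theorem 2.3}{For every character sheaf $A$ on $D$, the complex
$\res_D^{D'}A$ is perverse and is a finite direct sum of character sheaves on
$D'$. More precisely,
\[
\res_D^{D'}A\cong j_{!*}\bigl(A|_\Omega[-2\alpha]\bigr).
\]}

Put $M=\res A$. By 1.6 every constituent of $M$ is a character sheaf, so by
2.1(b) none of them is killed by $j^*$. For $i\ne0$, Lemma 2.2 gives
$j^*\,{}^pH^i(M)={}^pH^i(j^*M)=0$. Hence ${}^pH^i(M)=0$, and $M$ is perverse.
For the same reason $M$ has no non-zero subobject or quotient supported on
$D'-\Omega$, so that $M\cong j_{!*}j^*M$ \cite[1.4.25]{BBD}. By 2.2, $j^*M$ is
semisimple. Since $j_{!*}$ is additive and takes simple objects to simple
objects, $M$ is semisimple. Its simple summands are character sheaves by 1.6.
\qed

\section*{3. Cuspidality and admissibility}

\no{3.1}
In \cite{VI} the admissibility theorem precedes the restriction theorem and is
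used in its proof. Here we go in the opposite direction.

A perverse sheaf $A$ on $D$ is \emph{cuspidal} if ${}^pH^i(\res A)=0$ for all
$i\ge0$ and all $(P,L)$ as in 1.5 with $P\ne G^0$. It is \emph{strongly
cuspidal} if $\res A=0$ for all such $(P,L)$; see \cite[23.3]{V}. An element
$g\in D$, with semisimple part $g_s$, is \emph{isolated} if there is no such
$(P,L)$ with $g\in D'$ and $Z_G(g_s)^0\subset L$ \cite[2.2(iv)]{I}.
\cl{a}{For $g\in D'$, we have $g\in\Omega$ if and only if
$Z_G(g_s)^0\subset L$.}
Indeed, $g\in\Omega$ means that the semisimple operator $\Ad(g_s)$ has the same
fixed space on $\fg$ as on $\fl$. These fixed spaces are the Lie algebras of
$Z_G(g_s)$ and $Z_L(g_s)$ \cite[9.1]{Bo}.

The next statement contains \cite[31.15]{VI}.

\stm{Corollary 3.2}{For a character sheaf $A$ on $D$ the following are
equivalent: {\rm(i)} $A$ is cuspidal; {\rm(ii)} $A$ is strongly cuspidal;
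{\rm(iii)} the stalk of $A$ at every non-isolated element is zero.}

Since $\res A$ is perverse, (i) and (ii) are equivalent. By 2.3, $\res A=0$ if
and only if $A|_\Omega=0$. By 3.1(a), the union of the sets $\Omega$ for
$P\ne G^0$ is the set of non-isolated elements. So (ii) and (iii) are
equivalent. \qed

\no{3.3}
We recall the definition of admissibility, with the facts on which it rests
\cite[\S\S2, 3, 5]{I}. The isolated elements of $D'$, relative to $G'$, form
finitely many orbits under conjugation by $L$ and translation by $\cZ_L^0$.
These orbits are the \emph{isolated strata}. For such a stratum $S$, the class
$\mathcal S(S)$ consists of the local systems on $S$ that are equivariant, for
some $n$, under $(x,z):g\mapsto xgz^nx^{-1}$. Here $x\in L$, and $z$ lies in the
identity component of the centralizer of $D'$ in $\cZ_L$. A local system
$\cE\in\mathcal S(S)$ is cuspidal if and only if the perverse sheaf
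$IC(\bar S,\cE)[\dim S]$ is cuspidal \cite[23.3(a)]{V}.

By 3.1(a), the set denoted $S^*$ in \cite{I} is $S\cap\Omega$. The set
$Y=c(G^0\times S^*)$ is a smooth irreducible locally closed subvariety of $D$,
and $c$ induces a finite \'etale covering
\[
\varpi:G^0\times_LS^*\to Y
\]
(see \cite[\S3]{I}, in particular 3.13). For $\cE\in\mathcal S(S)$, the local
system $\Ql\boxtimes\cE|_{S^*}$ descends to a local system $\tilde\cE$ on
$G^0\times_LS^*$. A simple perverse sheaf on $D$ is \emph{admissible}
\cite[6.7]{I} if it is isomorphic to $IC(\bar Y,\cF)[\dim Y]$, where $\cF$ is an
irreducible summand of $\varpi_*\tilde\cE$, for some $P,L,S$ and some
irreducible cuspidal $\cE\in\mathcal S(S)$.

\stm{Theorem 3.4}{Every character sheaf $A$ on $D$ is admissible.}

Choose $(P,L)$ with $P$ minimal subject to $\res A\ne0$; we allow $P=G^0$. Let
$A_1$ be a simple summand of $\res A$. It is a character sheaf by 2.3. Let $Q$
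be a proper parabolic subgroup of $L$ normalized by an element of $D'$. By base
change, restriction along $P$ followed by restriction along $Q$ is restriction
along $QU$, which kills $A$. So $A_1$ is strongly cuspidal.

By 3.2 and 1.2(a), the points at which $A_1$ has non-zero stalk form a finite
union of isolated strata. Hence the irreducible variety $\supp A_1$ is the
closure of a single such stratum $S$. The group in 1.2(a) acts transitively on
$S$, so $A_1=IC(\bar S,\cE)[\dim S]$ with $\cE\in\mathcal S(S)$ irreducible.
By 3.3, $\cE$ is cuspidal.

By 2.2(a), $\Ql[\dim G]\boxtimes j^*A_1$ is a simple summand of $c^*A[\dim L]$.
The set $G^0\times S^*$ is dense in its support, so 1.1(b) gives
$\supp A=\bar Y$. Choose a dense open subset $Y_0$ of $Y$ such that
$A|_{Y_0}=\cF_0[\dim Y]$ with $\cF_0$ an irreducible local system. On the
inverse image of $Y_0$ in $G^0\times S^*$, the local system $\Ql\boxtimes\cE$ is
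then a summand of $c^*\cF_0$. By 1.1(a), $\tilde\cE|_{\varpi^{-1}(Y_0)}$ is a
summand of $\varpi^*\cF_0$. Adjunction gives a non-zero map
$\cF_0\to(\varpi_*\tilde\cE)|_{Y_0}$.

The local system $\varpi_*\tilde\cE$ is semisimple, since $\tilde\cE$ is
irreducible and $\varpi$ is finite \'etale. Its irreducible summands remain
irreducible on $Y_0$, since $Y$ is smooth. So one of them, say $\cF$, restricts
to $\cF_0$, and $A\cong IC(\bar Y,\cF)[\dim Y]$. \qed

\no{3.5}
Theorems 2.3 and 3.4 contain parts (b) and (e) of \cite[Theorem 30.6]{VI}. The
three remaining parts concern the induction functor $\ind=\ind_{D'}^D$. We
deduce them with the help of \cite[27.2(d)]{V}, which states that $\ind$ takes
an admissible simple perverse sheaf to a direct sum of such sheaves. Let $A$
and $A'$ be character sheaves on $D$ and $D'$.
\cl{a}{$\ind A'$ is a semisimple perverse sheaf.}
This follows from the quoted result and 3.4 for $G'$.
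\cl{b}{$\operatorname{Hom}_{\cD(D')}(\res A,A')\cong
\operatorname{Hom}_{\cD(D)}(A,\ind A')$.}
Consider the morphisms of quotient stacks
$D/G^0\xleftarrow{\,a\,}N_DP/P\xrightarrow{\,b\,}D'/L$. Here $a$ is proper and
$b$ is smooth of relative dimension $0$. So $\res=b_!a^*$ is left adjoint to
$a_*b^!=a_!b^*=\ind$ on equivariant derived categories (compare
\cite[\S4]{BY}). The four complexes in (b) are perverse, by 2.3 and (a). Since
$G^0$ and $L$ are connected, forgetting equivariance does not change the
morphisms between them.
\cl{c}{$A$ is a direct summand of $\ind A_1$ for some $(P,L)$ and some cuspidal
character sheaf $A_1$ on $D'$.}
Take $P,L,A_1$ as in the proof of 3.4. By (b), the projection $\res A\to A_1$
gives a non-zero map $A\to\ind A_1$. By (a), this map is a split injection.

\begin{thebibliography}{BBD}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux
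pervers}, Ast\'erisque 100 (1982).

\bibitem[BY]{BY} R. Bezrukavnikov and A. Yom Din, \emph{On parabolic
restriction of perverse sheaves}, Publ. Res. Inst. Math. Sci. 57 (2021),
1089--1107; arXiv:1810.03297.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection
cohomology}, Transform. Groups 8 (2003), 209--216.

\bibitem[G1]{G1} V. Ginzburg, \emph{Admissible modules on a symmetric space},
Ast\'erisque 173--174 (1989), 199--255.

\bibitem[G2]{G2} V. Ginzburg, \emph{Induction and restriction of character
sheaves}, I. M. Gelfand Seminar, Adv. Soviet Math. 16, Part 1, Amer. Math.
Soc., 1993, 149--167.

\bibitem[Gu]{Gu} S. Gunningham, \emph{Generalized Springer theory for
$D$-modules on a reductive Lie algebra}, Selecta Math. 24 (2018);
arXiv:1510.02452.

\bibitem[L]{L} G. Lusztig, \emph{Character sheaves I}, Adv. Math. 56 (1985),
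193--237.

\bibitem[I]{I} G. Lusztig, \emph{Character sheaves on disconnected groups, I},
Represent. Theory 7 (2003); arXiv:math/0305206.

\bibitem[V]{V} G. Lusztig, \emph{Character sheaves on disconnected groups, V},
Represent. Theory 8 (2004); arXiv:math/0403048.

\bibitem[VI]{VI} G. Lusztig, \emph{Character sheaves on disconnected groups,
VI}, Represent. Theory 8 (2004); arXiv:math/0406115.

\bibitem[MS]{MS} J. G. M. Mars and T. A. Springer, \emph{Character sheaves},
Ast\'erisque 173--174 (1989), 111--198.

\bibitem[Mi]{Mi} I. Mirkovi\'c, \emph{Character sheaves on reductive Lie
algebras}, Mosc. Math. J. 4 (2004); arXiv:math/0411532.

\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Characteristic varieties
of character sheaves}, Invent. Math. 93 (1988), 405--418.

\end{thebibliography}
\end{document}
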